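# Non-Kähler Calabi–Yau manifolds with large $b_2$ from the Fermat quartic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of Sano's theorem that simply connected non-Kähler Calabi–Yau manifolds with arbitrarily large $b_2$ exist in every dimension $N\ge4$. We obtain all of his values of $b_2$, with algebraic dimension $N-2$. Our manifolds are explicit modifications of quotients of pulled-back twistor families by a group of order 8. No smoothing or deformation theory is used.

## 1. Introduction

A compact complex manifold $X$ is *Calabi–Yau* if $K_X\cong\mathcal O_X$ and $H^j(X,\mathcal O_X)=H^0(X,\Omega_X^j)=0$ for $0<j<\dim X$. We write $a(X)$ for the algebraic dimension and $e(X)$ for the Euler number. Let
$$e_n=\frac{(-n)^{n+1}+n^2+2n}{n+1}$$
be the Euler number of a smooth hypersurface of degree $n+1$ in $\mathbb P^n$.

**Theorem.** *Let $m\ge1$ and $N=n+2\ge4$. Choose any integer $\ell\ge m$ with $\ell\equiv m \pmod 2$, for instance $\ell=m$. There is a simply connected non-Kähler Calabi–Yau $N$-fold $X$, with a K3 fibration over a smooth projective rational $n$-fold, such that*
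$$b_2(X)=\begin{cases}m+10,&N=4,\\ m+2,&N\ge5,\end{cases}\qquad a(X)=N-2 .$$
*If $\varepsilon\in\{0,1\}$ is the parity of $m$, then*
$$e(X)=24(n+1)(-n)^n+(48-27\ell-9m-12\varepsilon)\,e_n .$$

### Previous work

Hashimoto and Sano [HS] constructed Calabi–Yau threefolds with unbounded $b_2$, and Lee [L1] constructed a non-Kähler Calabi–Yau fourfold. The existence statement above, with these values of $b_2$ and $a$ and with an explicit Euler number, is the main theorem of Sano [S1, Theorem 1.1]. His proof is the only one I know of, and it is the one presented in the surveys [S2, L2].

That proof glues two varieties along a Schoen-type Calabi–Yau manifold, using iterated Cremona transformations and an ampleness estimate. It then smooths the union by the logarithmic deformation theory of Kawamata and Namikawa [KN]. The smoothing is not explicit, so its invariants must be recovered from the singular fibre. This requires the Clemens map, logarithmic differentials, Hodge–de Rham degeneration and specialisation of line bundles.

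### What is new

The construction below needs none of these steps. Up to explicit blow-ups and blow-downs, $X$ is a finite quotient of a manifold diffeomorphic to the product of a projective manifold and a K3 surface. The canonical bundle is computed from one explicit 3-form, and $b_2$ from the Künneth formula. The one deep analytic input is the classical Ricci-flat metric on a single K3 surface, the same for all $m$ and $N$.

The parameter $\ell$ also strengthens the result. Since $e_n\neq0$ for $n\ge3$, we obtain infinitely many topological types *for each fixed $b_2\ge3$* in every dimension $N\ge5$. Our Euler numbers differ from Sano's in these dimensions. For $N=4$ both constructions give $288$.

Several ideas are borrowed:

- The twistor family is that of [HKLR, §3(F)]. Fei [F], generalising Calabi and Gray, pulled it back to obtain non-Kähler manifolds with trivial canonical bundle. Those manifolds carry holomorphic forms of intermediate degree.
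- We remove these forms by a quotient in the style of Borcea and Voisin [B, V]. Resolved twistor quotients appear in a different setting in [FP].
- The use of antiholomorphic involutions as isometries of a K3 surface goes back to Hitchin [H].
- Raising the dimension by a fibre product with a pencil of hypersurfaces is taken from [S1], following Schoen.

### Results used

Besides textbook facts on curves, K3 surfaces and complex manifolds, we use the following.

**(Y)** Let $\Omega\ne0$ be a holomorphic 2-form on a projective K3 surface. Each Kähler class contains a unique Kähler form $\kappa$ such that $\kappa^2$ is a constant multiple of $\Omega\wedge\bar\Omega$ [Y].

**(C)** A divisor $\mathbb P^2$ with normal bundle $\mathcal O(-1)$ in a complex threefold can be blown down to a smooth point [N].

**(L)** If $B$ is a smooth ample divisor in a projective manifold, every holomorphic form on $B$ of degree less than $\dim B$ extends to the ambient manifold (Lefschetz).

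**(Q)** Blowing up a connected submanifold of codimension at least 2 in a compact complex manifold raises $b_2$ by one. It does not change $H^j(\mathcal O)$, $H^0(\Omega^j)$ or the field of meromorphic functions. If a finite group acts holomorphically with smooth quotient, then $H^j(\mathbb Q)$, $H^j(\mathcal O)$ and $H^0(\Omega^j)$ of the quotient are the invariant parts of the corresponding groups upstairs.

## 2. A surface and a curve with dihedral symmetry

### The surface

Let $S\subset\mathbb P^3$ be the K3 surface $x_0^4+x_1^4+x_2^4=w^4$. The maps
$$\rho[x:w]=[x:iw],\qquad c[x:w]=[\bar x:\bar w]$$
generate a dihedral group $G$ of order 8.

Each of $\rho,\rho^2,\rho^3$ fixes exactly the plane quartic $\Gamma=\{w=0\}$, and $S/\langle\rho\rangle=\mathbb P^2$. Complex conjugation acts by $-1$ on $H^2(\mathbb P^2)$, so
$$H^2(S,\mathbb Q)^G=0. \tag{1}$$

At a fixed point of $c$ or of $\rho c$, we may take $x$ real with $\sum x_j^4=1$, so that $w^4=1$. The point is fixed by $c$ exactly when $w=\pm1$. Hence the fixed set of $c$ is the 2-sphere $\{[x:1]:x\in\mathbb R^3,\ \sum x_j^4=1\}$. Being fixed by $\rho c$ would require $w^2=i$, so $\rho c$ has no fixed points.

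The holomorphic 2-form $\Omega$, given by $dx_1\wedge dx_2/w^3$ in the chart $x_0=1$, satisfies
$$\rho^*\Omega=i\Omega,\qquad c^*\Omega=\bar\Omega. \tag{2}$$
Let $\kappa$ be the form given by (Y) in the hyperplane class. Rescale $\Omega$ by a positive constant so that $\Omega\wedge\bar\Omega=2\kappa^2$. Uniqueness in (Y), applied to $\rho^*\kappa$ and $-c^*\kappa$, gives
$$\rho^*\kappa=\kappa,\qquad c^*\kappa=-\kappa. \tag{3}$$

### The curve

Put $k=\lfloor (m-1)/2\rfloor$, so that $m$ is $2k+1$ or $2k+2$. Let $H$ be the smooth projective curve of genus $k$ with affine equation
$$y^2=t^{2k+1}+1 .$$
Let $\iota(t,y)=(t,-y)$, let $p=(0,1)$, and let $o$ be the point at infinity.

The divisor $(4k+\ell)o-4kp$ has degree $\ell\ge2k+1$, so it is very ample. A general member $P$ of its linear system consists of $\ell$ distinct points and avoids $p$, $\iota p$ and the fixed points of $\iota$. It also contains no pair $\{z,\iota z\}$, because each such pair imposes two conditions and the pairs form a one-parameter family.

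Choose a rational function $h$ with divisor $4kp+P-(4k+\ell)o$, and put $g=h/\iota^*h$. Then
$$\iota^*g=1/g,\qquad \operatorname{div}g=4k(p-\iota p)+P-\iota P. \tag{4}$$
At a fixed point of $\iota$, the value of $g$ is $(-1)^{\operatorname{ord}h}$. Thus $g=1$ at the $2k+1$ finite fixed points, and $g(o)=(-1)^m$.

Let $C\to H$ be the normalised cyclic cover
$$\zeta^4=g .$$
It is totally ramified over $P+\iota P$, hence connected, and it is unramified elsewhere. The group $G$ acts holomorphically on $C$ by
$$\rho(z,\zeta)=(z,i\zeta),\qquad c(z,\zeta)=(\iota z,1/\zeta). \tag{5}$$
The quotient map is $t:C\to\mathbb P^1$.

Let $\Sigma\subset\mathbb P^1$ be the branch set of this map. The table lists all points of $\Sigma$. For each it gives a point of $C$ above it, the stabiliser of that point, and the fixed set of the stabiliser on $S$.

| Type | Points of $\Sigma$ | Number | Point of $C$ | Stabiliser | Fixed set on $S$ |
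|---|---|---|---|---|---|
| I | $t(P)$ | $\ell$ | $\zeta=0$ | $\langle\rho\rangle$ | $\Gamma$ |
| II | roots of $t^{2k+1}+1$, and $\infty$ if $m$ is even | $m$ | $\zeta=1$ | $\langle c\rangle$ | 2-sphere |
| III | $\infty$ if $m$ is odd | $\varepsilon$ | $\zeta=e^{\pi i/4}$ | $\langle\rho c\rangle$ | empty |

## 3. A threefold with anticanonical K3 fibres

### The twistor complex structure

Put
$$\Omega_\zeta=\Omega+2\zeta\kappa-\zeta^2\bar\Omega .$$
From $\kappa\wedge\Omega=0$ and $\Omega\wedge\bar\Omega=2\kappa^2$ we get
$$\Omega_\zeta\wedge\Omega_\zeta=0,\qquad \Omega_\zeta\wedge\overline{\Omega_\zeta}=(1+|\zeta|^2)^2\,\Omega\wedge\bar\Omega .$$

On the smooth manifold $Y=C\times S$ consider the local 3-forms $\Phi=ds\wedge\Omega_\zeta$, where $s$ is a local coordinate on $C$. Near a pole of $\zeta$, use $\zeta^{-2}\Omega_\zeta$ in place of $\Omega_\zeta$. These forms are closed, decomposable and proportional on overlaps, and $\Phi\wedge\bar\Phi$ vanishes nowhere.

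Declare a 1-form $\theta$ to be of type $(1,0)$ when $\theta\wedge\Phi=0$. Then $d\theta\wedge\Phi=0$, so $d\theta$ has no $(0,2)$-part. By the Newlander–Nirenberg theorem, $Y$ is a complex threefold, and each $\Phi$ is a local holomorphic volume form. This is the twistor family of $S$ pulled back by $\zeta:C\to\mathbb P^1$.

The projection $Y\to C$ is a holomorphic submersion. Its fibres are K3 surfaces $S_\zeta$ with holomorphic 2-forms $\Omega_\zeta$, and $S_0$ is $S$ with its original complex structure. By construction,
$$K_{Y/C}\ \text{ is the pull-back of }\ L=\zeta^*\mathcal O_{\mathbb P^1}(-2). \tag{6}$$

Let $G$ act diagonally on $Y$. By (2), (3) and (5), the form $\zeta^{-1}\Omega_\zeta=\zeta^{-1}\Omega+2\kappa-\zeta\bar\Omega$ is fixed by $\rho$ and negated by $c$. The same is true of $\eta=t^k\,dt/y$. Hence the meromorphic 3-form
$$\Theta=\frac{\eta}{\zeta}\wedge\Omega_\zeta$$
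is $G$-invariant. It determines the complex structure on a dense open set, so $G$ acts holomorphically on $Y$.

### The quotient

The points of $Y$ with nontrivial stabiliser can be read from the table. They form disjoint smooth connected complex curves, which fall into $\ell+m$ orbits.

Along each curve the stabiliser acts on the normal bundle by scalars. For type II, the involution acts by $-1$. For type I, $\rho$ multiplies both the coordinate $\zeta$ on $C$ and the coordinate $w$ on $S_0$ by $i$, and it is diagonalisable because it has finite order.

Let $r$ be the order of the stabiliser, so $r=4$ for type I and $r=2$ for type II. There are local coordinates $(s,u,v)$, with $s$ a coordinate on $C$, in which a generator acts by
$$(s,u,v)\mapsto(\lambda s,\lambda u,v),\qquad\lambda=e^{2\pi i/r}.$$

Let $\widetilde Y$ be the blow-up of $Y$ along all these curves, and put $Z'=\widetilde Y/G$. The two charts of the blow-up have quotients with coordinates
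$$(s^r,\,u/s,\,v)\qquad\text{and}\qquad(s/u,\,u^r,\,v).$$
Thus $Z'$ is smooth. Since $s^r=(s/u)^r u^r$, a fibre of $Z'\to\mathbb P^1$ of type I or II has the form
$$rR+E .$$
Here $R$ is the quotient of the K3 fibre by the stabiliser, and $E$ is a $\mathbb P^1$-bundle over the fixed curve. They meet transversally along a copy of that curve. A fibre of type III is $2R$, with $R$ a free quotient of a K3 surface.

For type I we have $R=\mathbb P^2$, and $E\cap R$ is a quartic. As $(4R+E)|_R$ is trivial, the normal bundle of $R$ is $\mathcal O(-1)$. Blow down these $\ell$ planes by (C). We obtain a compact complex manifold $Z$ with a map $Z\to\mathbb P^1$, which is a smooth K3 fibration outside $\Sigma$.

**Proposition.** *$K_Z$ is the pull-back of $\mathcal O_{\mathbb P^1}(-1)$, and $H^j(Z,\mathcal O_Z)=0$ for all $j>0$.*

*Proof.* The form $\Theta$ descends to meromorphic forms on $Z'$ and $Z$. We compute its divisor.

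On $H$ we have $\operatorname{div}\eta=kp+k\,\iota p-2o$. Every $G$-orbit in $C$ contains a point with $\zeta\ne\infty$. Along the fibre of $Y$ over such a point, the order of $\Theta$ equals the order $d$ of $\eta/\zeta$. By (4),
$$d=\begin{cases}k-k=0&\text{over }p,\\ 3-1=2&\text{over }P,\\ -2&\text{over }o,\\ 0&\text{elsewhere.}\end{cases}$$

The map $\widetilde Y\to Z'$ is ramified only along the exceptional divisors. There its index is $r$, and $\Theta$ has order $d+1$ on $\widetilde Y$. So on $Z'$,
$$\operatorname{ord}_R\Theta=d,\qquad r\operatorname{ord}_E\Theta+(r-1)=d+1 .$$

A fibre of type I therefore contributes $2R$ to the divisor, and this is contracted in $Z$. The other fibres over finite points contribute nothing. The fibre over $\infty$ contributes $-(2R+E)$ if $m$ is even and $-2R$ if $m$ is odd. In both cases this is minus the whole fibre. This proves the first claim.

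By (Q), and because K3 surfaces have $H^1(\mathcal O)=0$,
$$H^1(\mathcal O_Z)=H^1(\mathcal O_Y)^G=H^1(\mathcal O_C)^G=H^1(\mathcal O_{\mathbb P^1})=0 .$$
Serre duality gives $H^2(K_Z)=0$ and $H^3(\mathcal O_Z)=H^0(K_Z)^*=0$. For a smooth fibre $F$, the sequence $0\to K_Z\to\mathcal O_Z\to\mathcal O_F\to0$ then yields
$$0\to H^2(\mathcal O_Z)\to H^2(\mathcal O_F)\to H^3(K_Z)\to0 .$$
The last two spaces are one-dimensional, so $H^2(\mathcal O_Z)=0$. ∎

## 4. Proof of the theorem

Let $T\subset\mathbb P^1\times\mathbb P^n$ be a general hypersurface of bidegree $(1,n+1)$. It is the blow-up of $\mathbb P^n$ along the smooth base locus of a pencil. That locus consists of nine points if $n=2$ and is connected if $n\ge3$. Thus $T$ is rational and simply connected, with $b_2(T)=10$ if $n=2$ and $b_2(T)=2$ if $n\ge3$. By generality, the fibres $T_\sigma$ over $\sigma\in\Sigma$ are smooth. They are connected because $n\ge2$.

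Define
$$X=Z\times_{\mathbb P^1}T .$$
Apply the same base change to $C\leftarrow Y\leftarrow\widetilde Y\to Z'\to Z$, and write the result as
$$B\xleftarrow{\ f\ }M\longleftarrow\widetilde M\longrightarrow X'\longrightarrow X .$$
All five spaces are smooth, since over each point of $\mathbb P^1$ one of the two factors is a submersion. As $T\to\mathbb P^1$ is a submersion near $\Sigma$, the base change commutes with our blow-ups and quotients. We therefore have the following description.

- $B$ is a smooth ample divisor in $C\times\mathbb P^n$, hence connected, and $B/G=T$.
- $f$ is a smooth K3 fibration, and $M$ is equivariantly diffeomorphic to $B\times S$.
- $\widetilde M\to M$ blows up $\ell+m$ orbits of connected centres, each of the form $(\text{curve})\times T_\sigma$.
- $X'=\widetilde M/G$, and $X'\to X$ blows up $\ell$ connected centres of the form $(\text{point})\times T_\sigma$.

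**Second Betti number.** By the Künneth formula, $H^1(S)=0$ and (1),
$$H^2(M,\mathbb Q)^G=H^2(B,\mathbb Q)^G\oplus H^2(S,\mathbb Q)^G=H^2(T,\mathbb Q).$$
Each orbit of exceptional divisors in $\widetilde M$ adds one invariant class. Hence
$$b_2(X)=b_2(T)+(\ell+m)-\ell=b_2(T)+m .$$

**Canonical bundle and $H^j(\mathcal O_X)$.** By the Proposition, $X$ is an anticanonical divisor in $A=Z\times\mathbb P^n$, so $K_X\cong\mathcal O_X$. Also $H^j(\mathcal O_A)=0$ for all $j>0$. The sequence $0\to K_A\to\mathcal O_A\to\mathcal O_X\to0$ and Serre duality give
$$H^j(\mathcal O_X)\cong H^{j+1}(K_A)\cong H^{N-j}(\mathcal O_A)^*=0\qquad(0<j<N).$$

**Holomorphic forms.** Let $0<j<N$. By (Q), we must show that $H^0(M,\Omega_M^j)^G=0$. Filter $\Omega^j_M$ by degree along the fibres of $f$. These fibres have no holomorphic 1-forms, so (6) gives a $G$-equivariant exact sequence
$$0\to H^0(B,\Omega_B^j)\to H^0(M,\Omega_M^j)\to H^0(B,\Omega_B^{j-2}\otimes L).$$
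The invariant part of the left term is $H^0(T,\Omega_T^j)$, which vanishes because $T$ is rational.

For the right term, write $L\cong\mathcal O_C(-D)$, where $D$ is the sum of two general fibres of $\zeta$. Its elements are then the holomorphic $(j-2)$-forms on $B$ that vanish at all points over $D$. Since $j-2<n$, (L) shows that each is pulled back from a form on $C$. That form vanishes on $D$, because $B\to C$ is a submersion over $D$.

So the right term is $H^0(C,\Omega_C^{j-2}\otimes L)$, which is zero unless $j=3$. For $j=3$ it equals $H^0(Y,K_Y)$, whose invariant part is $H^0(Z,K_Z)=0$. Thus $X$ is Calabi–Yau.

**Fundamental group.** Let $X^\circ$ and $T^\circ$ be the parts of $X$ and $T$ over $\mathbb P^1\setminus\Sigma$. The map $X^\circ\to T^\circ$ is a fibre bundle with simply connected fibre $S$. Hence $\pi_1(T^\circ)\cong\pi_1(X^\circ)$, and this group surjects onto $\pi_1(X)$.

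Since $T$ is simply connected and each $T_\sigma$ is smooth and connected, $\pi_1(T^\circ)$ is normally generated by one meridian $\gamma_\sigma$ for each $\sigma\in\Sigma$. Choose these meridians in a section $\mathbb P^1\times\{b\}\subset T$, where $b$ is a base point of the pencil, so that their product is $1$.

For $\sigma\ne\infty$, the fibre $Z_\sigma$ has a component of multiplicity one, namely the image of $E$. So $Z\to\mathbb P^1$ has a local section at $\sigma$, and a lift of $\gamma_\sigma$ bounds a disc in $X$. The product relation then kills $\gamma_\infty$ as well. Hence $\pi_1(X)=1$.

**Algebraic dimension.** For $\alpha\in H^2(S,\mathbb Z)$, the pairing $\alpha\cdot[\Omega_\zeta]$ is a polynomial in $\zeta$. So for $\zeta$ outside a countable set, every divisor class on $S_\zeta$ is orthogonal to all of $\operatorname{Re}\Omega$, $\operatorname{Im}\Omega$ and $\kappa$. These span a positive 3-plane, and the intersection form has signature $(3,19)$. Every divisor class on such an $S_\zeta$ is therefore zero or has negative square.

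Suppose such an $S_\zeta$ had a nonconstant meromorphic function. Its zero divisor $\Delta\neq0$ satisfies $\Delta^2\ge0$, because it is homologous to the polar divisor and shares no component with it. So $[\Delta]=0$. Since $H^1(\mathcal O)=0$, the bundle $\mathcal O(\Delta)$ is trivial, which is impossible for a nonzero effective divisor.

It follows that the differential of a meromorphic function on $M$ vanishes along a dense set of fibres of $f$, and hence along all fibres. So the function comes from $B$. Therefore
$$n=a(T)\le a(X)\le a(M)=a(B)=n .$$

**$X$ is not Kähler.** By Kodaira's embedding theorem, a compact Kähler manifold with $H^2(\mathcal O)=0$ is projective. But $a(X)<N$.

**Euler number.** The special fibres of $Z$ have the following Euler numbers.

- Type I is a $\mathbb P^1$-bundle over the genus 3 curve $\Gamma$ with a section contracted, so $e=e(\Gamma)+1=-3$.
- Type II has $e(R)=(24+2)/2=13$ and $e(E\setminus R)=2$, so $e=15$.
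- Type III has $e=12$.

These fall short of $e(S)=24$ by $27$, $9$ and $12$ respectively. Since $e(T_\sigma)=e_n$, additivity over the base of the K3 fibration $X\to T$ gives
$$e(X)=24\,e(T)-(27\ell+9m+12\varepsilon)\,e_n .$$
A general pencil of hypersurfaces of degree $n+1$ in $\mathbb P^n$ has $(n+1)n^n$ singular members, each with one node. Hence $e(T)=2e_n+(n+1)(-n)^n$, and the stated formula follows. ∎

## References

[B] C. Borcea, *K3 surfaces with involution and mirror pairs of Calabi–Yau manifolds*, in: Mirror Symmetry II, AMS/IP, 1997, 717–743.

[F] T. Fei, *A construction of non-Kähler Calabi–Yau manifolds and new solutions to the Strominger system*, Adv. Math. 302 (2016), 529–550; arXiv:1507.00293.

[FP] J. Fine and D. Panov, *The diversity of symplectic Calabi–Yau six-manifolds*, arXiv:1108.5944.

[H] N. Hitchin, *Compact four-dimensional Einstein manifolds*, J. Differential Geom. 9 (1974), 435–441.

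[HKLR] N. Hitchin, A. Karlhede, U. Lindström and M. Roček, *Hyperkähler metrics and supersymmetry*, Comm. Math. Phys. 108 (1987), 535–589.

[HS] K. Hashimoto and T. Sano, *Examples of non-Kähler Calabi–Yau 3-folds with arbitrarily large $b_2$*, Geom. Topol. 27 (2023), 131–152.

[KN] Y. Kawamata and Y. Namikawa, *Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi–Yau varieties*, Invent. Math. 118 (1994), 395–409.

[L1] N.-H. Lee, *An example of non-Kähler Calabi–Yau fourfold*, Math. Res. Lett. 30 (2023), 807–820.

[L2] N.-H. Lee, *Updates on Calabi–Yau manifolds from pairs of non-compact Calabi–Yau manifolds*, arXiv:2608.07694.

[N] S. Nakano, *On the inverse of monoidal transformation*, Publ. RIMS 6 (1970/71), 483–502; supplement, with A. Fujiki, Publ. RIMS 7 (1971/72), 637–644.

[S1] T. Sano, *Examples of non-Kähler Calabi–Yau manifolds with arbitrarily large $b_2$*, J. Topol. 14 (2021), 1448–1460; arXiv:2102.13437.

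[S2] T. Sano, *Construction of non-Kähler Calabi–Yau manifolds by log deformations*, arXiv:2208.02455.

[V] C. Voisin, *Miroirs et involutions sur les surfaces K3*, Astérisque 218 (1993), 273–323.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978), 339–411.
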